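\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\mc{\mathcal}
\def\one{\mathbf{1}}
\def\size{{\bf size}}
\def\dense{{\bf dense}}
\def\mass{{\bf mass}}
\def\dist{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title[Directional variation-norms and differentiation]{Sharp variation-norm estimates for directional Hilbert transforms, and an endpoint obstruction to differentiation along smooth vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_v$ be the Hilbert transform in the direction $v\in S^1$, and let $P_k$ be a Littlewood-Paley projection. We prove that the $r$-variation of $H_vP_kf$ in the direction $v$ is bounded on $L^p$ if and only if $2<p\le r$, and is of weak type $(2,2)$ for $r>2$. For the variation in the truncation parameter we obtain all $p,r>2$, along an arbitrary measurable vector field. We also construct, for every $n\ge2$, a $C^\infty$ vector field on $\R^n$ along which differentiation fails in the Orlicz class $\Phi(L)$ whenever $\Phi(t)=o(t\log^{n-1}t)$. In particular, Zygmund's differentiation conjecture does not extend to integrable functions.
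\end{abstract}

\maketitle

\section{Introduction}

For $v\in S^1$, define the directional Hilbert transform by
\[
H_vf(z):=\mathrm{p.v.}\int_\R f(z-tv)\,\frac{dt}{t}.
\]
For a unit vector field $v$ on $\R^n$, define the averages and the maximal operator along $v$ by
\[
A_{v,\epsilon}f(z):=\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}f(z+tv(z))\,dt,\qquad
M_{v,\epsilon_0}f:=\sup_{\epsilon\le\epsilon_0}|A_{v,\epsilon}f|.
\]
Zygmund's conjecture says that $A_{v,\epsilon}f\to f$ almost everywhere as $\epsilon\to0$, if $v$ is Lipschitz and $f\in L^2(\R^2)$. Stein's conjecture is its counterpart for the truncated Hilbert transform along $v$, and was recently proved in \cite{OAI}. We refer to \cite{LL2} and \cite{DP} for the history, and to \cite{Ba} and \cite{BT} for fields depending on one variable.

Much of the subject rests on estimates for a single frequency annulus. Let $P_k$ have symbol $\mathfrak p(2^{-k}|\zeta|)$, where $\mathfrak p\in C_c^\infty(0,\infty)$ is non-negative and not identically zero.

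\begin{thm}[Lacey and Li \cite{LL1}]\label{LL}
The operator $f\mapsto\sup_{v\in S^1}|H_vP_kf|$ maps $L^2$ to $L^{2,\infty}$, and $L^p$ to $L^p$ for $2<p<\infty$, uniformly in $k$.
\end{thm}

This theorem contains Carleson's theorem, with the direction in the role of the modulation. Guo \cite{Guo} obtained the same bounds for the $r$-variation, $r>2$, of the truncations of $H_{v(z)}P_kf(z)$. He assumed that $v$ is Lipschitz, restricted the lengths to $1/\|v\|_{Lip}$, and suggested that measurability might not suffice. For Carleson's operator, Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW} bounded the $r$-variation in the modulation itself, for $r>2$ and $r'<p<\infty$.

Our first result is the planar counterpart of their theorem. Write $v(\alpha)=(\cos\alpha,\sin\alpha)$ and
\[
\mc V^r_{\rm dir}f(z):=\sup_{0\le\alpha_0<\dots<\alpha_N\le2\pi}\Big(\sum_{i=1}^N|H_{v(\alpha_i)}f(z)-H_{v(\alpha_{i-1})}f(z)|^r\Big)^{1/r}.
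\]
Since $H_{-v}=-H_v$, this dominates $\sup_v|H_vf|$. All estimates are stated for Schwartz functions.

\begin{thm}\label{thmA}
Let $1\le r<\infty$ and $1<p<\infty$. The estimate
\begin{equation}\label{dirbound}
\|\mc V^r_{\rm dir}P_kf\|_p\lesssim\|f\|_p
\end{equation}
holds if and only if $2<p\le r$. For $r>2$, the operator $\mc V^r_{\rm dir}P_k$ also maps $L^2$ to $L^{2,\infty}$. The bounds are independent of $k$.
\end{thm}

The restriction $p\le r$ has no analogue on the line. It comes from Besicovitch sets. The endpoint $p=r$ is included, with no logarithmic loss.

For the variation in the truncation this restriction disappears. Fix $\Psi\in C_c^\infty(\R\setminus\{0\})$, let $H_{v,l}$ have symbol $\Psi(2^{-l}v\cdot\zeta)$, and put
\[
\mc V^r_{\rm sc}f(z):=\sup_{v\in S^1}\ \sup_{\{J_i\}}\Big(\sum_i\Big|\sum_{l\in J_i}H_{v,l}f(z)\Big|^r\Big)^{1/r},
\]
where $\{J_i\}$ runs over finite families of disjoint finite intervals in $\Z$.

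\begin{thm}\label{thmB}
Let $r>2$. Then $\mc V^r_{\rm sc}P_k$ maps $L^2$ to $L^{2,\infty}$, and $L^p$ to $L^p$ for $2<p<\infty$, uniformly in $k$.
\end{thm}

Thus the main theorem of \cite{Guo} holds for every measurable vector field, with no restriction on the lengths.

Our last result concerns functions with no frequency restriction.

\begin{thm}\label{thmC}
Let $n\ge2$. There is a $C^\infty$ unit vector field $v$ on $\R^n$, constant outside the unit cube and with Lipschitz constant as small as we please, with the following properties.
\begin{enumerate}
\item Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing, with $\Phi(0)=0$ and $\Phi(t)=o(t\log^{n-1}t)$ as $t\to\infty$. Then there is a non-negative $f\in L^1(\R^n)$ with $\int\Phi(f)<\infty$ such that
\[
\limsup_{\epsilon\to0}A_{v,\epsilon}f=\infty
\]
on a set of measure at least $1/2$.
\item For all $1<p<\infty$ and $\epsilon_0>0$,
\[
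\|M_{v,\epsilon_0}\|_{L^p\to L^p}\ge\Big(1+\frac1{2^p-2}\Big)^{n/p}.
\]
\end{enumerate}
\end{thm}

So averages along the lines of one smooth field can require as much integrability as averages over all axis-parallel boxes, for which $L\log^{n-1}L$ is sufficient by \cite{JMZ} and sharp by \cite{Sa}. Part (2) shows that the norm grows at least like $(p-1)^{-n}$ as $p\to1$, and that no dimension-free bound holds for any finite $p$.

Two larger questions are not settled here. We do not remove $P_k$ from Theorem \ref{thmB} for Lipschitz fields. Nor does Theorem \ref{thmC} decide Zygmund's conjecture for any fixed $p>1$, in any dimension.

The proofs of Theorems \ref{thmA} and \ref{thmB} follow the size and density scheme of Lacey and Thiele \cite{LT}, in the planar form of \cite{LL1}. The idea of a density that counts all partition points with weights is from \cite{OSTTW}. Two further observations are used. First, the variation of a tree sum is controlled by its own local averages in both variables, because all the partial sums are band-limited. This replaces the Lipschitz hypothesis. Second, dualising against subsets of $\R^2\times\{1,\dots,N\}$ makes the weights integer-valued, and this gives the endpoint $p=r$. For Theorem \ref{thmC} we use the classical product example for the strong maximal function, and a gluing argument in the manner of Saks \cite{Sa}. The point is that one length parameter can do the work of $n$, if each component of the field is chosen as a function of the preceding coordinates.

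\medskip
{\bf Organisation of paper:} Section \ref{s2} reduces the upper bounds to a model estimate, and Section \ref{s3} decomposes the model into wave packets. Section \ref{s4} proves the model estimate assuming the tree lemma, which is proved in Section \ref{s5}. Section \ref{s6} shows that the range in Theorem \ref{thmA} is sharp. Section \ref{s7}, which is independent of the rest, proves Theorem \ref{thmC}.

\medskip
{\bf Notations:} We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on exponents and on fixed bump functions. We put $\br t=1+|t|$. Points of the plane are $z=(x,y)$ and frequencies are $\zeta=(\xi,\eta)$. For $\eta>0$ we write $\theta=-\xi/\eta$. A \emph{scale} is a number $\ell\in2^\Z$.

\section{Some reductions}\label{s2}

A \emph{profile} is a smooth function $\psi$ supported in $[90,410]\times[1/2,5/2]$. For $u\in\R$ and a scale $\ell$, let $D_{u,\ell}$ have symbol $\psi(\ell(\theta-u),\eta)$, and let
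\[
\Omega(u,\ell):=u+\ell^{-1}[50,500].
\]
A \emph{selection} consists of slopes $u_i(z)\in\R$ and finite, possibly empty, intervals of scales $\mc J_i(z)$, for $1\le i\le N$. These are measurable in $z$ and take finitely many values. We require, for each $z$, that
\begin{equation}\label{overlap}
\sum_i\sum_{\ell\in\mc J_i(z)}\one_{\Omega(u_i(z),\ell)}\le4.
\end{equation}
For a single $i$ this condition is automatic. Put
\[
T_if(z):=\sum_{\ell\in\mc J_i(z)}D_{u_i(z),\ell}f(z).
\]

\begin{prop}\label{model}
Let $2<p,r<\infty$. Then
\begin{enumerate}
\item $\|(T_if)_i\|_{L^p(\ell^p)}\lesssim\|f\|_p$;
\item $\|(T_if)_i\|_{L^{2,\infty}(\ell^r)}\lesssim\|f\|_2$;
\item $\|(T_if)_i\|_{L^p(\ell^r)}\lesssim\|f\|_p$, provided that $u_1=\dots=u_N$.
\end{enumerate}
The constants are independent of the selection, and are at most a multiple of a fixed $C^M$ norm of $\psi$.
\end{prop}

Two extensions are immediate. The reflection $x\mapsto-x$ gives the same bounds for the symbols $\psi(\ell(u-\theta),\eta)$, with $\Omega(u,\ell)$ reflected about $u$. Also, the profile may depend on $(i,z)$, if it stays in a bounded set of smooth functions supported in $[100,400]\times[3/4,9/4]$. Indeed, a Fourier series expansion writes such a profile as $\sum_{m\in\Z^2}\lambda_m(i,z)\psi_m$, with fixed profiles $\psi_m$ of polynomial growth in $C^M$ and uniformly rapidly decreasing coefficients.

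We now deduce the upper bounds in Theorems \ref{thmA} and \ref{thmB}. By scaling we take $k=0$. After a finite partition of unity, a rotation and a dilation, we may replace $P_0f$ by a Schwartz function $f$ with spectrum in $\{1\le\eta\le2\}$. We may then multiply every symbol by a fixed cutoff in $\eta$ supported in $[3/4,9/4]$. By continuity in the direction and monotone convergence, it suffices to take the suprema over finitely many non-vertical directions and finitely many partitions, and to linearise them.

\medskip
{\bf Theorem \ref{thmA}:} If $v$ is a positive multiple of $\pm(1,u)$, the symbol of $H_v$ on our strip is $\mp i\pi\operatorname{sgn}(u-\theta)$. Cut the circle at the two vertical directions. We are left with the multipliers $\one_{(a_i,b_i)}(\theta)$, where the intervals $(a_i(z),b_i(z))$ are disjoint for each $z$. As $\mc V^r_{\rm dir}\le\mc V^p_{\rm dir}$ for $p\le r$, we need bounds in $L^p(\ell^p)$ and in $L^{2,\infty}(\ell^r)$.

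Let $\varrho$ be smooth, equal to $1$ on $(-\infty,200]$ and to $0$ on $[400,\infty)$. Put $\psi(t)=\varrho(t)-\varrho(2t)$. Given $a<b$, choose the scale $\ell_0$ with $1000\le\ell_0(b-a)<2000$. Then
\[
\one_{(a,b)}(\theta)=\sum_{\ell\ge\ell_0}\psi(\ell(\theta-a))+\sum_{\ell\ge\ell_0}\psi(\ell(b-\theta))+m(\theta),
\]
where $m$ is supported in $[a+200/\ell_0,\,b-200/\ell_0]$ and $|m^{(j)}|\lesssim_j\ell_0^j$. Split $m$ smoothly into $O(1)$ pieces, each supported within $1/\ell_0$ of a point $\theta_0$ of this interval. Such a piece is a profile from a bounded set, evaluated at $\ell(\theta-u)$ with $\ell=4\ell_0$ and $u=\theta_0-250/\ell$.

All the intervals $\Omega$ that occur lie in $(a,b)$. Hence each of the $O(1)$ resulting families satisfies \eqref{overlap}. We truncate the two series, apply parts (1) and (2) of Proposition \ref{model}, and pass to the limit by Fatou's lemma.

\medskip
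{\bf Theorem \ref{thmB}:} Write $v=\pm c\,2^j(1,u)$, with $c\in[1,2)$ and $j\in\Z$. The symbol of $H_{v,l}$ is $\Psi(\mp c\eta\,\ell(\theta-u))$, where $\ell=2^{j-l}$. As a function of $\ell(\theta-u)$, it is supported in a fixed compact subset of $\R\setminus\{0\}$. Split it into $O(1)$ pieces supported in intervals $\pm2^a[100,400]$, and replace $\ell$ by $2^{-a}\ell$ in each piece. The profiles obtained depend on $z$ but not on $\ell$. All the slopes $u_i$ are equal and the intervals $\mc J_i$ are disjoint, so \eqref{overlap} holds. Parts (2) and (3) of Proposition \ref{model} finish the proof.

\section{The time-frequency decomposition}\label{s3}

A \emph{tile} $s$ consists of a dyadic interval $I_s$, of length $\ell_s$ and centre $x_s$, and a line $L_s(x)=\theta_sx+m$ with $\theta_s\in\ell_s^{-1}\Z$ and $m\in\Z$. Put
\[
R_s:=\{(x,y):x\in I_s,\ -\tfrac12\le y-L_s(x)<\tfrac12\}.
\]
For fixed $\ell_s$ and $\theta_s$, these parallelograms partition the plane.

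Choose real functions $\beta\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\beta(\cdot-m)^2=1$, and $\chi\in C_c^\infty(1/4,3)$ with $\chi=1$ on $[1/2,5/2]$. Let $\kappa_s$ be the kernel with symbol $\beta(\ell_s(\theta-\theta_s))\chi(\eta)$. Fix $f\in L^2$ and define
\[
h_s:=\one_{R_s}(\kappa_s*f),\quad c_s:=\|h_s\|_2,\quad \varphi_s:=c_s^{-1}\kappa_s*h_s,\quad \phi_s(z,u):=D_{u,\ell_s}\varphi_s(z).
\]
Tiles with $c_s=0$ are discarded. Then $c_s=\langle f,\varphi_s\rangle$, and
\[
D_{u,\ell}f(z)=\sum_{s:\ell_s=\ell}c_s\phi_s(z,u).
\]
The functions $\varphi_s$ and $\phi_s(\cdot,u)$ have spectrum in $\{|\theta-\theta_s|\le1/\ell_s,\ 1/4\le\eta\le3\}$. Moreover,
\begin{equation}\label{supp}
\phi_s(\cdot,u)=0\quad\text{unless}\quad89\le\ell_s(\theta_s-u)\le411.
\end{equation}
The symbols applied to $h_s$ are uniformly smooth, compactly supported functions of $(\ell_s(\xi+\theta_s\eta),\eta)$. Since $\|h_s\|_1\le c_s\ell_s^{1/2}$, it follows that
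\begin{equation}\label{decay}
|\varphi_s(z)|+|\phi_s(z,u)|+\ell_s^{-1}|\partial_u\phi_s(z,u)|\lesssim\ell_s^{-1/2}\br{(x-x_s)/\ell_s}^{-40}\br{y-L_s(x)}^{-40}.
\end{equation}

By the one-third trick, the interval $\theta_s+\ell_s^{-1}[-1000,1000]$ lies in an interval $\omega_s$ of length $2^{13}/\ell_s$ from one of three shifted dyadic grids. After splitting the tiles into $O(1)$ classes, we may assume that:
\begin{itemize}
\item all the $\omega_s$ belong to one grid $\mc D$;
\item distinct scales differ by a factor of at least $2^{20}$;
\item at a given scale $\ell$, distinct values of $\theta_s$ differ by at least $2^{14}/\ell$.
\end{itemize}
In particular, $\omega_s$ determines $\theta_s$.

Fix an exponent $\rho\in(2,\infty)$, functions $g_i$, and bounded integrable weights $\nu_i$ with $|g_i|^{\rho'}\le\nu_i$. For an interval $\omega$, put
\[
\nu_\omega(z):=\sum_{i:\,u_i(z)\in\omega}\nu_i(z),\qquad\|\nu\|:=\int\sum_i\nu_i.
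\]
We call the weights \emph{integral} if every $\nu_\omega$ is integer-valued. We put $\gamma(\delta):=\min(\delta,\delta^{1/\rho'})$ for integral weights, and $\gamma(\delta):=\delta^{1/\rho'}$ otherwise. In both cases $\gamma(K\delta)\le K\gamma(\delta)$ for $K\ge1$. By Fatou's lemma, it suffices to bound
\[
\Lambda(\mc S):=\int\sum_i|g_i(z)|\,\Big|\sum_{s\in\mc S:\ \ell_s\in\mc J_i(z)}c_s\phi_s(z,u_i(z))\Big|\,dz
\]
uniformly over finite collections $\mc S$ of tiles.

\section{Key definitions and lemmas}\label{s4}

\begin{defi}
A \emph{top} is a dyadic interval $I_T$ together with an affine function $L_T$, of slope $u_T$. A tile $s$ is \emph{under} this top if
\[
I_s\subset I_T,\qquad u_T\in\omega_s,\qquad|L_s(x_s)-L_T(x_s)|\le1.
\]
A \emph{tree} $T$ is a finite set of tiles under a top. A tile of $T$ is \emph{right} if $\ell_s(\theta_s-u_T)\ge4$, \emph{left} if $\ell_s(\theta_s-u_T)\le-4$, and \emph{central} otherwise. A tree with no central tile is \emph{lacunary}. We put
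\[
\size(\mc S):=\sup_{T\subset\mc S\text{ lacunary}}\Big(\frac1{|I_T|}\sum_{s\in T}c_s^2\Big)^{1/2}.
\]
\end{defi}

A single tile is a lacunary tree for a suitable top with $I_T=I_s$. Hence $c_s\le\size(\mc S)\ell_s^{1/2}$ for $s\in\mc S$. In a tree, at most three tiles share the same interval $I_s$.

Given a tree, we use the coordinates $(x,Y)$, where $Y=y-L_T(x)$. For $s\in T$ we have $|L_s(x)-L_T(x)|\lesssim\br{(x-x_s)/\ell_s}$. So the right side of \eqref{decay} is $O(\ell_s^{-1/2}W_s)$, where
\[
W_s:=\br{(x-x_s)/\ell_s}^{-20}\br Y^{-20}.
\]

\begin{defi}
A \emph{box} $b$ consists of a dyadic interval $I_b$, an interval $\omega_b\in\mc D$ of length $2^{13}/|I_b|$, and an affine function $L_b$ with slope in $\omega_b$. Put
\[
R_b:=\{(x,y):x\in I_b,\ |y-L_b(x)|\le1\},\qquad\mass(b):=\frac1{|I_b|}\int_{R_b}\nu_{\omega_b}.
\]
For a tile $s$, put
\[
d(s,b):=\frac{\dist(I_s,I_b)}{|I_b|}+|L_s(x_s)-L_b(x_s)|,\qquad
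\dense(s):=\sup_{b:\ \omega_b\subset\omega_s}\frac{\mass(b)}{\br{d(s,b)}^{3}}.
\]
\end{defi}

By H\"older's inequality, and since $\nu_\omega^{1/\rho'}\le\nu_\omega$ for integral weights, we have
\begin{equation}\label{holder}
\int_{R_b}\nu_{\omega_b}^{1/\rho'}\lesssim\gamma(\mass(b))\,|I_b|.
\end{equation}

\begin{lem}[Tree lemma]\label{tree}
Let $T$ be a tree with $\size(T)\le\sigma$, and suppose that $\dense(s)\le\delta$ for all $s\in T$. Then $\Lambda(T)\lesssim\sigma\gamma(\delta)|I_T|$.
\end{lem}

\begin{lem}[Density lemma]\label{density}
A finite set of tiles with $\dense(s)>\delta$ can be covered by trees with $\sum_T|I_T|\lesssim\delta^{-1}\|\nu\|$.
\end{lem}

\begin{lem}[Size lemma]\label{sizelem}
Let $\mc S$ be finite. Then $\size(\mc S)\lesssim\|f\|_\infty$. If $\size(\mc S)\le\sigma$, one can remove from $\mc S$ trees with $\sum_T|I_T|\lesssim\sigma^{-2}\|f\|_2^2$, so that the remainder has size at most $\sigma/2$.
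\end{lem}

\begin{proof}[Proof of Proposition \ref{model}]
Tiles of density zero contribute nothing, by the tree lemma. Group the others according to $\delta/2<\dense(s)\le\delta$, with $\delta$ dyadic. Apply the size lemma repeatedly in each group. Each resulting piece has two coverings by trees, and we use the cheaper one. The tree lemma then gives
\begin{align}
\Lambda(\mc S)&\lesssim\sum_\delta\ \sum_{\sigma\lesssim\|f\|_\infty}\sigma\gamma(\delta)\min\big(\sigma^{-2}\|f\|_2^2,\ \delta^{-1}\|\nu\|\big)\notag\\
&\lesssim\sum_\delta\gamma(\delta)\min\big(\delta^{-1/2}\|f\|_2\|\nu\|^{1/2},\ \delta^{-1}\|f\|_\infty\|\nu\|\big).\label{sum}
\end{align}

For (2), let $\sum_i|g_i|^{r'}\le\one_G$. Take $\rho=r$ and $\nu_i=|g_i|^{r'}$. Then only $\delta\lesssim1$ occurs. Since $1/r'>1/2$, we get $\Lambda(\mc S)\lesssim\|f\|_2|G|^{1/2}$, which is the weak type bound.

Next suppose that $|f|\le\one_E$, that the weights are integral, and that $2<\rho<p$. Bounding the minimum in \eqref{sum} by a geometric mean, we obtain
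\begin{equation}\label{restricted}
\Lambda(\mc S)\lesssim|E|^{1/p}\|\nu\|^{1/p'}\sum_\delta\min(\delta,\delta^{1/\rho'})\,\delta^{-1/p'}\lesssim|E|^{1/p}\|\nu\|^{1/p'},
\end{equation}
because $1/\rho'<1/p'<1$.

For (1), let $\mc G\subset\R^2\times\{1,\dots,N\}$ have finite measure, and let $|g_i(z)|\le\nu_i(z):=\one_{\mc G}(z,i)$. These weights are integral. Thus \eqref{restricted} shows that the linear map $f\mapsto T_if(z)$, into functions on $\R^2\times\{1,\dots,N\}$, has restricted weak type $(p,p)$ for every $2<p<\infty$. The Marcinkiewicz theorem gives (1).

For (3), let $\sum_i|g_i|^{r'}=\one_G$ and $\nu_i=|g_i|^{r'}$. As all the slopes agree, $\nu_\omega$ takes only the values $0$ and $1$. So \eqref{restricted}, with any $2<\rho<\min(p,r)$ in place of $r$ in this choice, gives restricted weak type $(p,p)$ with values in $\ell^\rho$, and hence in $\ell^r$. Interpolation in $p$ gives (3).
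\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
For each tile $s$, choose a box $b(s)$ that witnesses $\dense(s)>\delta$. Fix $j\ge0$, and consider the tiles with $2^j\le\br{d(s,b(s))}<2^{j+1}$. Their boxes have mass greater than $2^{3j}\delta$. In order of decreasing $|I_b|$, select a maximal family of these boxes for which the sets $R_b\times\omega_b$ are disjoint. Each pair $(z,i)$ contributes to the mass of at most one selected box, so
\[
\sum_{b\text{ selected}}|I_b|\le2^{-3j}\delta^{-1}\|\nu\|.
\]
For $b'=b(s)$, there is a selected $b$ with $|I_b|\ge|I_{b'}|$ such that $R_b\times\omega_b$ meets $R_{b'}\times\omega_{b'}$. Then $I_{b'}\subset I_b$ and $\omega_b\subset\omega_{b'}\subset\omega_s$. The lines $L_b$ and $L_{b'}$ are within $2$ of each other at a point of $I_{b'}$, and their slopes differ by $O(1/|I_{b'}|)$. Hence
\[
\dist(I_s,I_b)\lesssim2^j|I_b|,\qquad|L_s(x_s)-L_b(x_s)|\lesssim2^j.
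\]
Thus $s$ is under one of $O(2^{2j})$ tops, obtained by translating $I_b$ and adding integers to $L_b$. Summing over $j$ proves the lemma.
\end{proof}

The next lemma is used for both the size lemma and the tree lemma. Its input is the following form of L\'epingle's inequality, see \cite[Section 3]{Bo} and \cite{JSW}. If $\Theta$ is a Schwartz function on $\R$ and $\rho>2$, then the $\rho$-variation of the sequence $(\ell^{-1}\Theta(\cdot/\ell)*h)_{\ell\in2^\Z}$ has $L^2$ norm $O(\|h\|_2)$.

Let $T$ be a lacunary tree. Let $\tilde\varphi_s$ denote either $\varphi_s$ or $\phi_s(\cdot,u_T)$, and put
\[
F_\ell:=\sum_{s\in T:\ \ell_s=\ell}c_s\tilde\varphi_s,\qquad
V_\ell:=\sup_{\{\mc J_i\}}\Big(\sum_i\Big|\sum_{\ell'\in\mc J_i}F_{\ell'}\Big|^\rho\Big)^{1/\rho}.
\]
The supremum is over disjoint intervals of scales contained in $[\ell,\infty)$. In the coordinates $(x,Y)$, define
\[
k_\ell:=\ell^{-1}\br{x/\ell}^{-20}\br Y^{-20},\qquad G_T:=\sup_\ell\,V_\ell*k_\ell.
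\]

\begin{lem}\label{grand}
If $|x-x'|\le\ell$ and $|Y-Y'|\le2$, then $V_\ell(z')\lesssim G_T(z)$. Moreover,
\[
\int\br Y^3G_T\lesssim|I_T|^{1/2}\Big(\sum_{s\in T}c_s^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
The frequency dual to $x$ in the coordinates $(x,Y)$ is $\tau=\xi+u_T\eta=\eta(u_T-\theta)$. Since $T$ is lacunary, $F_\ell$ has spectrum in
\begin{equation}\label{spectrum}
\{1/2\le\ell|\tau|\le2^{15},\ 1/4\le\eta\le3\}.
\end{equation}
So all the $F_{\ell'}$ with $\ell'\ge\ell$ are reproduced by convolution with a single kernel, which is $O(k_\ell)$. Minkowski's inequality gives $V_\ell\lesssim V_\ell*k_\ell$. The first claim follows, since $k_\ell$ changes by a bounded factor under the translations in question.

Put $C_T=(\sum_{s\in T}c_s^2)^{1/2}$, $F=\sum_\ell F_\ell$ and $V=\sup_\ell V_\ell$. Fix $Y$. By \eqref{spectrum} and the separation of scales, the functions $F_\ell(\cdot,Y)$ have disjoint spectra. Together with \eqref{decay}, this gives $\|F(\cdot,Y)\|_2\lesssim\br Y^{-20}C_T$.

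Choose $\Theta$ with $\widehat\Theta=1$ on $[-2^{15},2^{15}]$ and $\widehat\Theta=0$ outside $[-2^{16},2^{16}]$. For every scale $\ell$ that occurs in $T$, the sum $\sum_{\ell'\ge\ell}F_{\ell'}$ is the convolution in $x$ of $F$ with $\ell^{-1}\Theta(\cdot/\ell)$. L\'epingle's inequality yields $\|V(\cdot,Y)\|_2\lesssim\br Y^{-20}C_T$. With $M$ the Hardy-Littlewood maximal operator,
\[
G_T(x,Y)\lesssim\int\br{Y-Y'}^{-20}M[V(\cdot,Y')](x)\,dY'.
\]
Hence $\|G_T(\cdot,Y)\|_2\lesssim\br Y^{-20}C_T$. The Cauchy-Schwarz inequality now bounds the integral over $x\in3I_T$.

For the rest, note that $W_s*k_\ell\lesssim W_s$ when $\ell\le\ell_s$. Thus $G_T\lesssim\sum_sc_s\ell_s^{-1/2}W_s$, and the integral over $x\notin3I_T$ is at most a constant times
\[
\sum_{s\in T}c_s\ell_s^{1/2}(\ell_s/|I_T|)^{19}\lesssim C_T|I_T|^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{sizelem}]
For a lacunary tree, Lemma \ref{grand} gives
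\[
C_T^2=\Big\langle f,\sum_{s\in T}c_s\varphi_s\Big\rangle\lesssim\|f\|_\infty|I_T|^{1/2}C_T.
\]
This proves the first claim.

For the second, let $\ell_*$ be the largest scale in $\mc S$. Call a top \emph{large} if the remaining right tiles under it satisfy $\sum c_s^2>\sigma^2|I_T|/8$. While large tops exist, choose one whose slope is within $1/(2\ell_*)$ of the supremum of their slopes. Let $T$ be the set of remaining right tiles under it. Then remove all tiles with
\begin{equation}\label{remove}
I_s\subset I_T,\qquad u_T\in\omega_s,\qquad|L_s(x_s)-L_T(x_s)|\le2^{13}.
\end{equation}
The removed tiles form $O(1)$ trees with top interval $I_T$. When the process stops, repeat it for left tiles, choosing the smallest slopes first. The remainder has size at most $\sigma/2$. By symmetry, it suffices to bound $\Sigma:=\sum_T|I_T|$ for the first process. Call a tile \emph{selected} if it lies in one of the chosen trees $T$.

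We claim that, for every $u\in\R$, the selected tiles with $|\theta_s-u|\le2/\ell_s$ have disjoint parallelograms. Two such tiles of equal scale have the same $\theta_s$, and the claim is clear. Suppose that $s'\in T'$ and $s''\in T''$ are two such tiles, that $\ell_{s''}<\ell_{s'}$, and that $R_{s'}$ meets $R_{s''}$. Then
\[
|u_{T'}-\theta_{s''}|\le\frac{2^{13}+2}{\ell_{s'}}+\frac2{\ell_{s''}}\le\frac3{\ell_{s''}}.
\]
As $s''$ is a right tile of $T''$, we get $u_{T''}\le u_{T'}-1/\ell_{s''}$. So $T'$ was chosen before $T''$. On the other hand, $I_{s''}\subset I_{T'}$ and $u_{T'}\in\omega_{s''}$. Comparing the lines at a common point of the two parallelograms gives $|L_{s''}(x_{s''})-L_{T'}(x_{s''})|\le2^{12}+4$. Thus $s''$ satisfies \eqref{remove} for $T'$ and had already been removed. This contradiction proves the claim.

Let $F=\sum c_s\varphi_s=\sum\kappa_s*h_s$, summed over the selected tiles, and expand $\|F\|_2^2$. At a fixed scale, different $\theta_s$ give disjoint spectra, and equal $\theta_s$ give disjointly supported $h_s$. So the pairs of equal scale contribute $O(\sum c_s^2)=O(\sigma^2\Sigma)$. The other pairs contribute at most
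\[
2\sum_T\sum_{s'}|\langle\kappa_{s'}*F_{T,s'},h_{s'}\rangle|,\qquad
F_{T,s'}:=\sum_{s\in T:\ \ell_s>\ell_{s'}}c_s\varphi_s.
\]
By the Fourier supports, a non-zero term has $|\theta_{s'}-u_T|\le2/\ell_{s'}$. For such a term, $|\kappa_{s'}|\lesssim k_{\ell_{s'}}$ in the coordinates of $T$, and $R_{s'}$ has bounded extent in $Y$. Therefore
\[
\sup_{R_{s'}}|\kappa_{s'}*F_{T,s'}|\lesssim\inf_{R_{s'}}G_T.
\]
Also $\|h_{s'}\|_1\le\sigma|R_{s'}|$. By the claim and Lemma \ref{grand}, the sum over $s'$ is $O(\sigma\int G_T)=O(\sigma^2|I_T|)$. Hence $\|F\|_2^2\lesssim\sigma^2\Sigma$, and
\[
\sigma^2\Sigma\lesssim\sum c_s^2=\langle f,F\rangle\lesssim\|f\|_2\,\sigma\Sigma^{1/2}.\qedhere
\]
\end{proof}

\section{The tree lemma}\label{s5}

In this section we prove Lemma \ref{tree}. Let $\mc P$ be the partition of $\R$ into the maximal dyadic intervals $J$ such that $3J$ contains no $I_s$ with $s\in T$. For each $J\in\mc P$, the triple of its parent contains some $I_{s_J}$ with $s_J\in T$. Thus
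\[
\ell_{s_J}\le4|J|,\qquad\dist(I_{s_J},J)\lesssim|J|.
\]
Consequently, the intervals $J\in\mc P$ with $|J|\le|I_T|$ lie in a fixed dilate of $I_T$, and there are $O(1)$ intervals of each larger length. On the strip $J\times\R$, call $s\in T$ \emph{short} if $\ell_s<4|J|$, and \emph{long} otherwise.

\medskip
{\bf The short tiles:} Fix $s$ and $z$. If $\phi_s(z,u_i)\ne0$, then \eqref{supp} gives $\theta_s\in\Omega(u_i,\ell_s)$ and $u_i\in\omega_s$. By \eqref{overlap}, at most four such $i$ have $\ell_s\in\mc J_i$. So $s$ contributes
\[
O\Big(\sigma\int_{J\times\R}W_s\,\nu_{\omega_s}^{1/\rho'}\Big).
\]
Cover the strip by the boxes $(I,\omega_s,L_T+m)$, where $|I|=\ell_s$, $I$ meets $J$, and $m\in\Z$. Such a box has mass $O(\delta\br{\dist(I,I_s)/\ell_s}^3\br m^3)$. By \eqref{holder}, the contribution of $s$ is at most a constant times
\[
\sigma\gamma(\delta)\,\ell_s\br{\dist(J,I_s)/\ell_s}^{-10}.
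\]
If $\ell_s\le|J|$, then $I_s$ lies outside $3J$. Summing over the short tiles therefore gives $O(\sigma\gamma(\delta)|J|)$ when $|J|\le|I_T|$. When $|J|>|I_T|$, it gives $O(\sigma\gamma(\delta)|I_T|(|I_T|/|J|)^{10})$. The sum over $J$ is $O(\sigma\gamma(\delta)|I_T|)$.

\medskip
{\bf The long tiles:} These occur only when $4|J|\le|I_T|$. Let $\omega(J)\in\mc D$ be the interval of length $2^{13}/(4|J|)$ that contains $u_T$. For every long tile $s$,
\[
\omega_s\subset\omega(J)\subset\omega_{s_J}.
\]
So only the indices with $u_i\in\omega(J)$ contribute. Put $Q_{J,m}=\{x\in J,\ |Y-m|\le1\}$ for $m\in\Z$. Apply the density bound for $s_J$ to the box $(\tilde J,\omega(J),L_T+m)$, where $\tilde J$ is the dyadic ancestor of $J$ of length $4|J|$. With \eqref{holder}, this gives
\[
\int_{Q_{J,m}}\nu_{\omega(J)}^{1/\rho'}\lesssim\gamma(\delta)\br m^3|J|.
\]
For $x\in J$, let
\[
S_i(z):=\sum_{s\text{ long}:\ \ell_s\in\mc J_i(z)}c_s\phi_s(z,u_i(z)).
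\]
By H\"older's inequality in $i$, it remains to prove
\begin{equation}\label{goal}
\sum_{J:\ 4|J|\le|I_T|}\ \sum_{m\in\Z}\br m^3|J|\sup_{Q_{J,m}}\|(S_i)_i\|_{\ell^\rho}\lesssim\sigma|I_T|.
\end{equation}
We treat the central tiles and the other tiles separately.

\medskip
{\bf The central case:} If $s$ is central and $\phi_s(z,u_i)\ne0$, then $u_T\in\Omega(u_i,\ell_s)$. By \eqref{overlap}, at most four pairs $(i,\ell)$ contribute at each point $z$. Each contributes at most a constant times
\[
\sigma\sum_{s:\ \ell_s=\ell}W_s\lesssim\sigma\br Y^{-20}.
\]
This proves \eqref{goal}.

\medskip
{\bf The lacunary case:} We compare the direction $u_i$ with the direction $u_T$ of the top. Put
\[
e_\ell:=\sum_{s\in T:\ \ell_s=\ell}c_s\ell^{-1/2}W_s,\qquad
\mc J_i':=\{\ell\in\mc J_i:\ \ell\ge4|J|,\ \ell|u_i-u_T|\le2^{13}\}.
\]
Only scales in $\mc J_i'$ contribute to $S_i$, because a contributing tile has both $u_i$ and $u_T$ in $\omega_s$. Each $\mc J_i'$ is an interval of scales. A given $\ell$ belongs to $O(1)$ of them. Indeed, the corresponding intervals $\Omega(u_i,\ell)$ have length $450/\ell$, lie within $O(1/\ell)$ of $u_T$, and satisfy \eqref{overlap}.

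Define $F_\ell$, $V_\ell$ and $G_T$ as in Lemma \ref{grand}, with $\tilde\varphi_s=\phi_s(\cdot,u_T)$. By the derivative bound in \eqref{decay},
\[
\Big|S_i-\sum_{\ell\in\mc J_i'}F_\ell\Big|\lesssim\sum_{\ell\in\mc J_i'}\ell|u_i-u_T|\,e_\ell\lesssim\max_{\ell\in\mc J_i'}e_\ell.
\]
A family of intervals with bounded overlap splits into $O(1)$ disjoint families. Therefore
\[
\|(S_i)_i\|_{\ell^\rho}\lesssim V_{4|J|}+\Big(\sum_{\ell\ge4|J|}e_\ell^2\Big)^{1/2}.
\]
By Lemma \ref{grand}, the supremum of the first term over $Q_{J,m}$ is $O(\inf_{Q_{J,m}}G_T)$. The second term is constant on $Q_{J,m}$ up to a bounded factor. So, for some constant $C$, the left side of \eqref{goal} is at most a constant times
\[
\int\br Y^3G_T+\int_{CI_T\times\R}\br Y^3\Big(\sum_\ell e_\ell^2\Big)^{1/2}.
\]
The first integral is $O(\sigma|I_T|)$ by Lemma \ref{grand}. So is the second, by the Cauchy-Schwarz inequality in $x$ and the bound
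\[
\sum_\ell\|e_\ell(\cdot,Y)\|_2^2\lesssim\br Y^{-40}\sum_{s\in T}c_s^2\le\br Y^{-40}\sigma^2|I_T|.
\]
This proves \eqref{goal} and the tree lemma. The upper bounds in Theorems \ref{thmA} and \ref{thmB} follow. \qed

\section{Sharpness of the exponents}\label{s6}

{\bf The case $p\le2$:} Let $\widehat f(\zeta)=\mathfrak p(|\zeta|)$ and $F=P_0f$. This is a radial Schwartz function. For $v=z/|z|$ and large $|z|$,
\[
H_vF(z)=\frac1{|z|}\int_\R F(t,0)\,dt+O(|z|^{-2}).
\]
The integral is a positive multiple of $\int\mathfrak p^2$. Hence $\mc V^r_{\rm dir}F(z)\gtrsim1/|z|$ for large $|z|$, and \eqref{dirbound} fails.

\medskip
{\bf The case $p>r$:} We adapt Fefferman's argument for the disc multiplier \cite{Fe}. Suppose that \eqref{dirbound} holds for one $k$, and so by scaling for all $k$.

Given $\varepsilon>0$, the Besicovitch construction \cite[Chapter X]{St} provides finitely many rectangles $R_j$ with
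\[
\Big|\bigcup_jR_j\Big|\le\varepsilon\sum_j|R_j|,
\]
such that their translates $\tilde R_j$, by twice the length along the long side, are disjoint. After a slight shrinking and rotation, the long sides have distinct directions $v(\alpha_j)$, with $\alpha_j\in[0,\pi)$. Choose $\tau>0$ so small that the intervals $[\alpha_j,\alpha_j+\tau]$ are disjoint and lie in $[0,\pi)$. Put $\Delta_j=H_{v(\alpha_j)}-H_{v(\alpha_j+\tau)}$.

Let $0\le h_j\le1$ be smooth, supported in $\tilde R_j$, and equal to $1$ on the concentric rectangle with half the side lengths. Then $|H_{v(\alpha_j)}h_j|\gtrsim1$ on a set $R_j'\subset R_j$ of measure $|R_j|/2$. Fix $t_0$ with $\mathfrak p(t_0)>0$. Choose $\zeta_j\perp v(\alpha_j)$ with $|\zeta_j|=t_0$, and put $f_j(z)=e^{i2^k\zeta_j\cdot z}h_j(z)$.

Apply \eqref{dirbound} to $f=\sum_j\epsilon_jf_j$, with independent random signs $\epsilon_j$. The expectation of $\epsilon_j\Delta_jP_kf$ is $\Delta_jP_kf_j$. So Minkowski's inequality gives
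\[
\|(\Delta_jP_kf_j)_j\|_{L^p(\ell^r)}\lesssim\Big(\sum_j|R_j|\Big)^{1/p}.
\]
Dominated convergence on the Fourier side shows that, as $k\to\infty$,
\[
|\Delta_jP_kf_j|\to\mathfrak p(t_0)\,|H_{v(\alpha_j)}h_j\pm i\pi h_j|
\]
pointwise. The limit is $\gtrsim1$ on $R_j'$. By H\"older's inequality and Fatou's lemma,
\[
\sum_j|R_j'|\le\Big|\bigcup_jR_j\Big|^{1-r/p}\Big\|\sum_j\one_{R_j'}\Big\|_{p/r}\lesssim\varepsilon^{1-r/p}\sum_j|R_j|.
\]
This is false for small $\varepsilon$, and the proof of Theorem \ref{thmA} is complete. \qed

\section{A smooth vector field that does not differentiate}\label{s7}

We construct a field $(1,U)$ with $U:\R^n\to\R^{n-1}$, and normalise it at the end. For $b\in\{0,\dots,B\}^n$, write
\[
|b|:=b_1+\dots+b_n,\qquad\pi_b:=\prod_{i=1}^n2^{-\min(b_i+1,B)}.
\]
Note that $\sum_b\pi_b=1$. The building block is the following lemma.

\begin{lem}\label{block}
Let $O\subset\R^n$ be bounded, open and non-empty. Let $u^0\in\R^{n-1}$, let $B,m\ge1$ be integers, and let $0<\varepsilon<1$. There are a function $w\in C_c^\infty(O;\R^{n-1})$ with $\|w\|_{C^m}<\varepsilon$, an open set $E\subset O$, disjoint open sets $O_b\subset O$, and numbers $0<r_b<\varepsilon$ and $\tau>0$, such that:
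\begin{enumerate}
\item $|E|\le(1+\varepsilon)2^{-nB}|O|$ and $|O_b|\ge(1-\varepsilon)\pi_b|O|$;
\item $w$ is constant on each $O_b$;
\item if $z\in O_b$ and $|u-u^0-w(z)|<\tau$, then
\[
\frac1{2r_b}\int_{-r_b}^{r_b}\one_E(z+t(1,u))\,dt\ge(1-\varepsilon)2^{|b|-nB}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
A shear reduces the lemma to the case $u^0=0$, at the cost of a constant factor in the $C^m$ norm. Let $M=8B$, and let $L$ be a large power of $2$. For $X\in\T^n=(\R/\Z)^n$, consider the $nB$ phases
\[
X_{i,c}:=L^{cM^{n-i}}X_i\bmod1,\qquad1\le i\le n,\quad1\le c\le B.
\]
Say that the digit $(i,c)$ is \emph{on} if $X_{i,c}\in(0,1/2)$. Up to null sets, these events are determined by distinct binary digits of the $X_i$. So they are independent, and each has probability $1/2$. Let $b_i(X)$ be the largest $j\le B$ such that the digits $(i,1),\dots,(i,j)$ are all on. The event $b(X)=b$ has probability $\pi_b$.

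Let $\Gamma_b$ be the open subset of this event on which every phase is at distance greater than $\lambda$ from $\{0,1/2\}$. We fix $\lambda>0$, independently of $L$, so that $|\Gamma_b|\ge(1-\varepsilon/4)\pi_b$ for all $b$.

Put
\[
a_i(b):=\sum_{l<i}\big(b_l+\tfrac12\big)M^{n-l},\qquad1\le i\le n+1.
\]
This depends only on $b_1,\dots,b_{i-1}$. For $2\le i\le n$ we may therefore choose a smooth function $W_i(X_1,\dots,X_{i-1})$ that equals $L^{a_i(b)}$ on the closure of each $\Gamma_b$. Let $O'$ be an open set of nearly full measure in $O$, with closure contained in $O$. Choose $\chi_0\in C_c^\infty(O)$ equal to $1$ on $O'$. For large numbers $K_1,\dots,K_n$, put $X(z)=(K_1z_1,\dots,K_nz_n)\bmod1$, and define $w=(w_2,\dots,w_n)$ and the other objects by
\begin{gather*}
w_i(z):=\chi_0(z)\frac{K_1}{K_i}W_i(K_1z_1,\dots,K_{i-1}z_{i-1}),\qquad r_b:=K_1^{-1}L^{-a_{n+1}(b)},\\
O_b:=\{z\in O':X(z)\in\Gamma_b\},\qquad E:=\{z\in O:\text{all digits of }X(z)\text{ are on}\}.
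\end{gather*}
The number $L$ is chosen first, as specified below. Then $K_1,K_2,\dots,K_n$ are chosen in this order, each sufficiently large. Since $w_i$ does not involve $K_i$ except through the factor $1/K_i$, we obtain $\|w\|_{C^m}<\varepsilon$. We also obtain $r_b<\varepsilon$, and the segments in (3) stay in $O$. Property (1) follows from the Riemann-Lebesgue lemma, as the sets involved are Jordan measurable in $\T^n$. Property (2) is clear.

For (3), let $z\in\overline{O_b}$ and $u=w(z)$. Along the segment $z+t(1,u)$, the phase $X_{i,c}$ changes by $(t/r_b)L^{e(i,c)}$, where
\[
e(i,c)=cM^{n-i}+a_i(b)-a_{n+1}(b)=\big(c-b_i-\tfrac12\big)M^{n-i}-\sum_{l>i}\big(b_l+\tfrac12\big)M^{n-l}.
\]
The last sum is less than $M^{n-i}/4$. If $c\le b_i$, then $e(i,c)\le-1/2$. These $|b|$ digits therefore stay on along the whole segment, once $L^{-1/2}<\lambda$.

If $c>b_i$, then $M^{n-i}/4<e(i,c)<BM^{n-i}$. These ranges are disjoint for different $i$. So the remaining $nB-|b|$ exponents are positive and distinct. Any non-trivial integer combination of the corresponding numbers $L^{e(i,c)}$ tends to infinity in modulus as $L\to\infty$. By Weyl's criterion, the corresponding phases become jointly equidistributed along the segment, uniformly in their initial values. For $L$ large, the average in (3) is therefore strictly greater than $(1-\varepsilon)2^{|b|-nB}$.

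Finally, this average is lower semicontinuous in $(z,u)$, since $E$ is open. Compactness of the sets $\overline{O_b}$ provides $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix a sequence $(B_m)$ in which every positive integer occurs infinitely often. We construct smooth functions $U_m$, and finite families $\mc O_m$ of disjoint open sets on each of which $U_m$ is constant. Start with $U_0=0$, and let $\mc O_0$ consist of the open unit cube.

At step $m$, apply Lemma \ref{block} in each $O\in\mc O_{m-1}$, with $u^0=U_{m-1}|_O$, $B=B_m$ and $\varepsilon=\varepsilon_m$. Here $\varepsilon_m$ is at most $2^{-m-2}$, and at most $2^{-m-2}$ times every tolerance $\tau$ from the earlier steps. Add the resulting functions $w$, whose supports are disjoint, to $U_{m-1}$ to obtain $U_m$. Let $\mc O_m$ consist of all the sets $O_b$, and let $E_m$ be the union of the sets $E$.

The limit $U=\lim U_m$ is smooth and vanishes outside the cube. Its $C^1$ norm is as small as we please, if the $\varepsilon_m$ are small enough. By the choice of $\varepsilon_m$, conclusion (3) of the lemma holds at every step with $u=U(z)$. Let $v=(1,U)/|(1,U)|$. The averages in (3) are then averages $A_{v,\epsilon}\one_E(z)$ with $\epsilon\le2\varepsilon_m$. The set $O_\infty$ of points that lie in a member of every $\mc O_m$ has measure at least $\prod_m(1-\varepsilon_m)\ge1/2$.

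We first prove part (2). Test $M_{v,\epsilon_0}$ on the set $E$ from one application of the lemma, at a step $m$ with $B_m=B$. Letting $m\to\infty$ through such steps gives
\[
\|M_{v,\epsilon_0}\|_{L^p\to L^p}^p\ge2^{nB}\sum_b\pi_b\,2^{p(|b|-nB)}=\Big(1+\frac12\sum_{j=1}^B2^{-(p-1)j}\Big)^n.
\]
Now let $B\to\infty$.

For part (1), let $G_m$ be the union of the sets $O_b\in\mc O_m$ with $|b|=B_m$. There are at least $B^{n-1}/(n-1)!$ indices $b$ with $|b|=B$, and each has $\pi_b\ge2^{-B-n}$. Hence
\begin{equation}\label{fraction}
|G_m\cap O|\ge q(B_m)|O|\quad\text{for all }O\in\mc O_{m-1},\qquad
q(B):=\frac{B^{n-1}2^{-B}}{2^{n+1}(n-1)!}.
\end{equation}
In particular $q(B)\le1$. We also have $|E_m|\le2^{1-nB_m}$. Each $z\in G_m$ has an $\epsilon\le2\varepsilon_m$ with
\begin{equation}\label{large}
A_{v,\epsilon}\one_{E_m}(z)\ge\tfrac12\,2^{-(n-1)B_m}.
\end{equation}

Since $n\ge2$, we may replace $\Phi(t)$ by $\Phi(t)+t$. For each $j\ge1$, the hypothesis on $\Phi$ lets us choose $B^{(j)}$ so large that the height $\lambda_j:=j\,2^{(n-1)B^{(j)}}$ satisfies
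\[
\Phi(\lambda_j)\,2^{1-nB^{(j)}}\le2^{-j}q(B^{(j)}).
\]
Choose disjoint finite sets of steps $\mc M_j$ such that $B_m=B^{(j)}$ for $m\in\mc M_j$, and $1\le q(B^{(j)})\,\#\mc M_j\le2$. Define
\[
f:=\sup_j\ \max_{m\in\mc M_j}\lambda_j\one_{E_m}.
\]
Then $\sum_j\sum_{m\in\mc M_j}\Phi(\lambda_j)|E_m|\le2$. It follows that almost every point lies in finitely many of these sets $E_m$, that $\int\Phi(f)\le2$, and that $f\in L^1$.

Let $\mc M=\bigcup_j\mc M_j$, so that $\sum_{m\in\mc M}q(B_m)=\infty$. The families $\mc O_m$ are nested, and each $G_m$ is a union of members of $\mc O_m$. Applying \eqref{fraction} step by step, we see that the points of $O_\infty$ which avoid $G_m$ for all $m\in\mc M$ with $m\ge m_0$ have measure at most
\[
\prod_{m\in\mc M,\ m\ge m_0}(1-q(B_m))=0.
\]
So almost every $z\in O_\infty$ lies in $G_m$ for infinitely many $m\in\mc M$. If $z\in G_m$ and $m\in\mc M_j$, then \eqref{large} gives $A_{v,\epsilon}f(z)\ge j/2$ for some $\epsilon\le2\varepsilon_m$. As each $\mc M_j$ is finite, $\limsup_{\epsilon\to0}A_{v,\epsilon}f=\infty$ almost everywhere on $O_\infty$.
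\end{proof}

\end{document}
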